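\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\Ua}{{}_{\mathcal A}\mathbf U^+}
\newcommand{\B}{\mathbf B}
\newcommand{\La}{\mathcal L}
\newcommand{\aR}{\mathcal R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[PBW bases and global crystal bases]{PBW bases and global crystal
bases of quantum affine algebras: a short proof}
\author{Claude}
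\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Up$ be the positive part of the quantized enveloping algebra of an
affine Kac--Moody algebra $\g$, twisted or not. For each $p\in\Z$, Beck and
Nakajima \cite{BN} defined elements $L(\bc,p)\in\Up$ by placing a product of
Schur functions in imaginary root vectors between two ordered monomials in
real root vectors. Their main theorem on $\Up$, \cite[Theorem 3.13]{BN},
makes two assertions:
\begin{enumerate}
\item The $L(\bc,p)$ form an almost orthonormal basis.
\item Each $L(\bc,p)$ is an element of the global crystal basis plus a
$q_s^{-1}\Z[q_s^{-1}]$-linear combination of elements which are larger in an
explicit partial order.
\end{enumerate}
Our aim is to give a short proof of this theorem
(Theorem~\ref{thm:main} below), signs included, for all affine types at once.
In \cite{BN} the basis is applied to extremal weight modules and two-sided
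cells. We do not revisit those applications.

Weaker forms of (2) were first obtained by Beck--Chari--Pressley \cite{BCP}
for symmetric $\g$ and by Akasaka \cite{A} for $A_2^{(2)}$. The proof in
\cite{BN} rests on two bodies of work. One is computational: the loop
relations, vertex subalgebras and coproduct formulas of
\cite{Beck,Da1,Da2}, and the straightening identities of \cite{CP,BCP,A}.
The other is Kashiwara's level zero representation theory \cite{Kas02}. The
signs and the diagonal blocks of the transition matrix are determined by
embedding extremal weight modules into tensor products of fundamental ones.
Later work approaches affine PBW bases through KLR algebras in symmetric type
\cite{McN}, through Hall algebras \cite{XXZ,XX}, and through folding
\cite{SZ}; arbitrary convex orders are treated in \cite{McN,MT}.

None of these tools is needed here. The facts on quantum groups that we quote
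are listed in \S2. They hold for every symmetrizable Kac--Moody algebra, and
they are also inputs to \cite{BN}. Beyond them we use the list of affine
roots and elementary properties of symmetric functions.

The main point is to study the imaginary part $H$ of $\Up$ before choosing
generators for it. We define $H$ by means of the braid group. The orthogonal
projection $\pi\colon\Up\to H$ is multiplicative in imaginary weights, and it
carries the global crystal basis to a basis $\B_H$ of $H$ together with $0$.
The theorem reduces to the statement that $\B_H$ consists of the Schur
functions. Two observations then replace the two bodies of work above. First,
the projections of certain products of two divided powers lie in $\B_H$ for
weight reasons, and the $q$-binomial theorem gives their coproduct. It also
gives the recursion defining the integral imaginary root vectors, up to
constants which triangularity forces to be $1$. Second, the signs can be read
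off from the ideals $\pi(\Up E_i^l)$ of $H$, which are spanned by subsets of
$\B_H$.

Several ideas are borrowed. The comparison of $H$ with the self-dual Hopf
algebra of symmetric functions is from \cite{BCP}, and the commutativity
argument is the standard one of \cite{Z}. The products of divided powers are
the leading terms found in \cite{CP,BCP,A}; see \cite[Proposition 3.17]{BN}.
The induction which adds a column by the Pieri rule is that of
\cite[Lemma 5.2]{BN}, where it takes place in an extremal weight module. Our
treatment of real roots is a two-sided variant of the factorization of Kimura
\cite{Kim} and Tanisaki \cite{Tan}, and of the inductions in \cite{Lu-bg} and
\cite[\S5]{BN}. The algebra $H$ and our passage to rank two have counterparts
in the semicuspidal modules and faces of KLR theory \cite{KM,McN,TW}.

After the preliminaries, \S3 states the theorem and disposes of the real root
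vectors. In \S4 we determine the structure of $H$ and locate the imaginary
root vectors in it. The proof is finished in \S5.

\section{Preliminaries}

\subsection{Affine root systems}

Our conventions are those of \cite{BN}. The simple roots $\alpha_i$ are
indexed by $I=\{0,\dots,n\}$ as in \cite{Kac}, but in reverse order for
$A_{2n}^{(2)}$. Thus $\alpha_0$ has coefficient $1$ in the null root
$\delta$. Put $I_0=I\setminus\{0\}$. The invariant form is normalized by
$(\delta,\lambda)=\langle c,\lambda\rangle$, with $c$ the canonical central
element. For $i\in I_0$ put
\[
 d_i=\max\Bigl(1,\frac{(\alpha_i,\alpha_i)}2\Bigr),\qquad
 m_i=\begin{cases}2&\text{if $(\g,i)=(A_{2n}^{(2)},n)$},\\
 1&\text{otherwise},\end{cases}\qquad
 \gamma_i=d_i\delta-m_i\alpha_i .
\]

Let $\cl$ be the projection of the root lattice onto
$\bigoplus_{i\in I_0}\Z\alpha_i$ with kernel $\Z\delta$. By the
\emph{height} $\hgt\nu$ we mean the sum of the coefficients of $\cl\nu$; in
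particular $\hgt\delta=0$ and $\hgt\alpha_0<0$. We use the following facts
\cite[6.3, 8.3]{Kac}. The multiplicity of $k\delta$ is the number of
$i\in I_0$ with $d_i\mid k$. The positive real roots $\beta$ fall into two
sets $\aR_>$ and $\aR_<$, according as the coefficients of $\cl\beta\ne0$ are
all $\ge0$ or all $\le0$. The roots $\beta\in\aR_<$ with
$\cl\beta\in\Z\alpha_i$ are
\begin{equation}\label{eq:roots}
 sd_i\delta-\alpha_i\quad\text{and, if $m_i=2$, also}\quad
 (2s-1)\delta-2\alpha_i\qquad(s\ge1).
\end{equation}
They include $\gamma_i$, and all of them lie in
$\gamma_i+\N\gamma_i+\N\alpha_i$.

\subsection{Quantum affine algebras and the bilinear form}

Write $v=q_s=q^{1/d}$, where $d>0$ is the least integer for which all
$q_i=q^{(\alpha_i,\alpha_i)/2}$ are integral powers of $v$. Let $\U$ be the
quantized enveloping algebra of $\g$ over $\Q(v)$, and let $\Up$, $\U^-$ be
generated by the $E_i$ and the $F_i$ respectively. Put
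$[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$, $E_i^{(k)}=E_i^k/[k]_i!$ and
$\mathcal A=\Z[v,v^{-1}]$. Let $\Ua$ be the $\mathcal A$-algebra generated by
the $E_i^{(k)}$. The bar involution is the ring automorphism of $\Up$ which
fixes the $E_i$ and inverts $v$.

Give $\Up\otimes\Up$ the product
$(x\otimes y)(x'\otimes y')=q^{(\wt y,\wt x')}xx'\otimes yy'$, and let
$r\colon\Up\to\Up\otimes\Up$ be the homomorphism with
$r(E_i)=E_i\otimes1+1\otimes E_i$. The $q$-binomial theorem gives
\begin{equation}\label{eq:binom}
 r(E_i^{(k)})=\sum_a q_i^{a(k-a)}E_i^{(a)}\otimes E_i^{(k-a)}.
\end{equation}
There is a unique symmetric bilinear form on $\Up$ with
\[
 (1,1)=1,\qquad (E_i,E_j)=\delta_{ij}(1-q_i^{-2})^{-1},\qquad
 (x,yz)=(r(x),y\otimes z).
\]
The same rules define a form on the free algebra on the $E_i$. For any Cartan
datum, its radical is the ideal generated by the quantum Serre relations, and
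the weight spaces $\Up_\nu$ have their classical dimensions
\cite[1.2.3, 33.1]{Lu}.

Let $r_i(x)\otimes E_i$ and $E_i\otimes{}_ir(x)$ be the components of $r(x)$
whose right, respectively left, factor has weight $\alpha_i$. Up to a scalar,
$r_i$ and ${}_ir$ are adjoint to right and left multiplication by $E_i$. They
satisfy the Leibniz rule up to powers of $v$ \cite[1.2.13]{Lu}, so by
\eqref{eq:binom} they preserve $\Ua$.

\subsection{Braid group action and global crystal bases}

Let $\B$ be the global crystal (or canonical) basis of $\Up$
\cite{Kas91,Lu}, and let $\La$ be its $\Z[v^{-1}]$-span. Let $T_i$ be the
automorphism $T''_{i,1}$ of $\U$ \cite[37.1.3]{Lu}. It satisfies
$T_i(E_i)\in F_i\U$. We quote four facts.

\begin{itemize}
\item[(B1)] $\B$ is an $\mathcal A$-basis of $\Ua$ containing $1$. Its
elements are homogeneous and bar-invariant, and
$(b,b')\in\delta_{bb'}+v^{-1}\Z[[v^{-1}]]$ \cite[14.2.3, 14.4.3]{Lu}.

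\item[(B2)] Each $E_i^a\Up$ is spanned by a subset of $\B$. Left
multiplication by $E_i^{(a)}$ maps the resulting basis of $\Up/E_i\Up$
bijectively onto that of $E_i^a\Up/E_i^{a+1}\Up$. The same holds on the right
\cite[14.3.2, 14.4.3]{Lu}.

\item[(B3)] The spaces $\Up[i]=\Up\cap T_i^{-1}(\Up)$ and
${}^*\Up[i]=\Up\cap T_i(\Up)$ are the orthogonal complements of $E_i\Up$ and
$\Up E_i$, and $T_i$ is an isometry between them \cite[38.1.6, 38.2.1]{Lu}.
If $s_{j_1}\cdots s_{j_k}$ is reduced and $\epsilon=\pm1$, then
$T_{j_1}^\epsilon\cdots T_{j_{k-1}}^\epsilon$ sends $E_{j_k}$ into $\Up$ and
$F_{j_k}$ into $\U^-$ \cite[37.2.4, 40.1]{Lu}.

\item[(B4)] $T_i$ maps the nonzero orthogonal projections of elements of $\B$
to $\Up[i]$ bijectively onto the nonzero orthogonal projections of elements
of $\B$ to ${}^*\Up[i]$ \cite[Theorem 1.2]{Lu-bg}.
\end{itemize}

A basis whose inner products are as in (B1) is called \emph{almost
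orthonormal}. Suppose that the coordinates $c_b$ of $x\neq0$ in such a basis
have maximal degree $D$ in $v$, and let $c_{b,D}$ be the coefficient of $v^D$
in the expansion of $c_b$ at $v=\infty$. Then
\begin{equation}\label{eq:norm}
 (x,x)=\Bigl(\sum_b c_{b,D}^2\Bigr)v^{2D}+\text{lower terms}.
\end{equation}
In particular, the form is nondegenerate on every graded subspace of $\Up$.

Iterating (B3) gives decompositions
\begin{equation}\label{eq:string}
 \Up=\bigoplus_{a\ge0}E_i^{(a)}\,\Up[i]
    =\bigoplus_{a\ge0}{}^*\Up[i]\,E_i^{(a)} .
\end{equation}
For $x,y\in\Up[i]=\ker{}_ir$ we have
$(E_i^{(a)}x,E_i^{(a')}y)=(E_i^{(a)},E_i^{(a')})(x,y)$, and likewise on the
right. Hence
\[
 \sigma_i\colon\Up\to\Up,\qquad
 E_i^{(a)}x\longmapsto T_i(x)E_i^{(a)}\quad(x\in\Up[i])
\]
is a linear isometry. The \emph{left} and \emph{right $i$-heads} of $b\in\B$
are its nonzero components of least exponent $a$ in the first and second
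decomposition \eqref{eq:string}. By (B2), taking left heads is a bijection
from $\B$ onto the set of all $E_i^{(a)}x$, where $a\ge0$ and $x\in\Up[i]$ is
one of the projections in (B4). The same holds on the right. So (B4) says
that \emph{$\sigma_i$ maps the left $i$-heads bijectively onto the right
$i$-heads}.

\begin{Lemma}\label{lem:head}
Both $i$-heads of $b\in\B$ lie in $b+v^{-1}\La$. We have
$\sigma_i(\La)=\La$. A sum $\sum_aE_i^{(a)}x_a$ with $x_a\in\Up[i]$ lies in
$\La$ if and only if every $x_a$ does.
\end{Lemma}

\begin{proof}
Since $({}_ir)^k\sum_{a\le k}E_i^{(a)}x_a=q_i^{k(k-1)/2}x_k$, descending
induction shows that the components of an element of $\Ua$ lie in $\Ua$. If
the left head of $b$ has exponent $a$, it therefore equals
$b-\sum c_{b'}b'$ with $b'\in\B\cap E_i^{a+1}\Up$ and $c_{b'}\in\mathcal A$.
It is orthogonal to all these $b'$. Inverting their Gram matrix, we get
$c_{b'}\in v^{-1}\Z[v^{-1}]$ from (B1). By unitriangularity the left heads
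form a $\Z[v^{-1}]$-basis of $\La$. The same applies to the right heads, and
the lemma follows.
\end{proof}

\section{PBW bases of $\Up$}

\subsection{Root vectors}

Fix a sequence $(i_k)_{k\in\Z}$ in $I$ whose finite segments are reduced
words, such that the roots
\[
 \beta_k=s_{i_0}s_{i_{-1}}\cdots s_{i_{k+1}}(\alpha_{i_k})\quad(k\le0),
 \qquad
 \beta_k=s_{i_1}s_{i_2}\cdots s_{i_{k-1}}(\alpha_{i_k})\quad(k>0)
\]
enumerate $\aR_>$ and $\aR_<$ respectively. The sequence obtained in
\cite[\S3.1]{BN} from a translation is of this kind. For $k,p\in\Z$ put
\[
 E_{k,p}^{(a)}=\begin{cases}
 T_{i_p}^{-1}T_{i_{p-1}}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k}^{(a)})
   &\text{if $k\le p$},\\
 T_{i_{p+1}}T_{i_{p+2}}\cdots T_{i_{k-1}}(E_{i_k}^{(a)})&\text{if $k>p$}.
 \end{cases}
\]
These lie in $\Up$ by (B3). The real root vectors $E_{\beta_k}$ and their
divided powers are given by $E_{\beta_k}^{(a)}=E_{k,0}^{(a)}$.

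For $i\in I_0$ and $s\ge1$ put
\[
 X_{i,s}=E_{sd_i\delta-\alpha_i},\qquad
 \psi_{i,s}=X_{i,s}E_i-q_i^{-2}E_iX_{i,s}.
\]
The integral imaginary root vectors are defined by $P_{i,0}=1$ and
\begin{equation}\label{eq:rec}
 [m_ik]_i\,P_{i,k}=\sum_{s=1}^kq_i^{m_i(s-k)}P_{i,k-s}\,\psi_{i,s}.
\end{equation}
These are the elements $\tilde\psi_{i,sd_i}$ and $\tilde P_{i,kd_i}$ of
\cite[\S3.1]{BN}. We will see in Proposition~\ref{prop:Hopf} that they
commute. For an $n$-tuple of partitions $\bc_0=(\rho^{(i)})_{i\in I_0}$ put
\[
 S_{\bc_0}=\prod_{i\in I_0}S_{i,\rho^{(i)}},\qquad
 S_{i,\rho}=\det\bigl(P_{i,\rho^t_k-k+l}\bigr)_{1\le k,l\le\rho_1},
\]
where $\rho^t$ is the transposed partition and $P_{i,k}=0$ for $k<0$.

\begin{Definition}
Define automorphisms $\Theta_p$ of $\U$ by $\Theta_0=1$ and
$\Theta_{p-1}=T_{i_p}\Theta_p$ for all $p\in\Z$. Let $\N^{(\Z)}$ be the set
of finitely supported sequences $\ba=(a_k)_{k\in\Z}$ in $\N$. For $x\in\U$
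put
\[
 L(\ba,x,p)=\bigl(E_{p,p}^{(a_p)}E_{p-1,p}^{(a_{p-1})}\cdots\bigr)\,
 \Theta_p(x)\,
 \bigl(\cdots E_{p+2,p}^{(a_{p+2})}E_{p+1,p}^{(a_{p+1})}\bigr).
\]
Write $\ba\prec_p\ba'$ if $\ba\ne\ba'$ and, in the lexicographic order,
\[
 (a_p,a_{p-1},\dots)\le(a'_p,a'_{p-1},\dots),\qquad
 (a_{p+1},a_{p+2},\dots)\le(a'_{p+1},a'_{p+2},\dots).
\]
For $\bc=(\ba,\bc_0)$ put $L(\bc,p)=L(\ba,S_{\bc_0},p)$, and let
$\bc\prec_p\bc'$ mean $\ba\prec_p\ba'$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 3.13]{BN}}]\label{thm:main}
Let $p\in\Z$.

\textup{(i)} The $L(\bc,p)$ form a $\Q(v)$-basis of $\Up$, and
\[
 (L(\bc,p),L(\bc',p))\in\delta_{\bc,\bc'}+v^{-1}\Z[[v^{-1}]]\cap\Q(v).
\]

\textup{(ii)} There is a bijection $\bc\mapsto b(\bc,p)$ onto $\B$ such that
\[
 L(\bc,p)\in b(\bc,p)+\sum_{\bc\prec_p\bc'}v^{-1}\Z[v^{-1}]\,b(\bc',p).
\]
In particular, the $L(\bc,p)$ form an $\mathcal A$-basis of $\Ua$.
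\end{Theorem}

\subsection{Reduction to the imaginary part}

Consider the graded subalgebra
\[
 H=\{x\in\U\mid\Theta_k(x)\in\Up\text{ for all }k\in\Z\}\subset\Up .
\]
Let $\pi\colon\Up\to H$ be the orthogonal projection, and put
$\B_H=\pi(\B)\setminus\{0\}$.

If $\Theta_k(x)$ and $\Theta_{k-1}(x)$ lie in $\Up$, the definitions give
\begin{equation}\label{eq:shift}
 L(\ba,x,k)=E_{i_k}^{(a_k)}y,\qquad
 L(\ba,x,k-1)=T_{i_k}(y)E_{i_k}^{(a_k)}=\sigma_{i_k}L(\ba,x,k),
\end{equation}
where $y\in\Up[i_k]$ does not depend on $a_k$.

\begin{Proposition}\label{prop:dec}
For each $p$ we have $\Up=\bigoplus_{\ba}L(\ba,H,p)$, and for $x,x'\in H$
\begin{equation}\label{eq:inner}
 (L(\ba,x,p),L(\ba',x',p))
 =(x,x')\prod_k\bigl(E_{i_k}^{(a_k)},E_{i_k}^{(a'_k)}\bigr).
\end{equation}
A sum $\sum_\ba L(\ba,x_\ba,p)$ with $x_\ba\in H$ lies in $\La$ if and only
if every $x_\ba$ does.
\end{Proposition}

\begin{proof}
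By \eqref{eq:shift}, the left side of \eqref{eq:inner} is independent of $p$.
Evaluating it at $p=k$, we may extract the $k$-th factor and replace
$a_k,a'_k$ by $0$. Finitely many such steps prove \eqref{eq:inner}. The last
assertion follows in the same way from Lemma~\ref{lem:head}.

It remains to show that the summands span. For $l\le p$ let $H_{l,p}$ be the
algebra of all $x$ with $\Theta_k(x)\in\Up$ for $l\le k\le p$. The spaces
$L(\ba,H_{l,p},p)$ with $\ba$ supported in $(l,p]$ are mutually orthogonal,
by the argument just given. We claim that their sum is $\Up$. This is clear
for $p=l$. Assume it for $p$, and put $M=\Theta_p(H_{l,p})$ and
$j=i_{p+1}$. Then $M^\perp=\sum_{\ba\ne0}L(\ba,1,p)M$, and $E_j\in M$ by
(B3). So both $M$ and $M^\perp$ are stable under right multiplication by
$E_j$. The orthogonal complement $M'$ of $ME_j$ in $M$ is therefore
orthogonal to all of $\Up E_j$. By (B3) this gives
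$M'\subset\Theta_p(H_{l,p+1})$. Since $M=\sum_aM'E_j^{(a)}$, the spaces
$L(\ba,H_{l,p+1},p)$ with $\ba$ supported in $(l,p+1]$ span $\Up$. Applying
$\sigma_j^{-1}$ proves the claim for $p+1$.

By \eqref{eq:shift} we get $\Up=\sum_\ba L(\ba,H_{-k,k},0)$ for all $k\ge0$.
In each weight the decreasing spaces $H_{-k,k}\subset\Up$ stabilize at $H$.
This proves the spanning for $p=0$, and \eqref{eq:shift} gives it for all
$p$.
\end{proof}

\begin{Proposition}\label{prop:tri}
$\B_H$ is an almost orthonormal basis of $H$. For each $p$ there is a
bijection $(\ba,h)\mapsto b(\ba,h,p)$ from $\N^{(\Z)}\times\B_H$ onto $\B$
such that
\[
 L(\ba,h,p)\in b(\ba,h,p)
 +\sum_{\ba\prec_p\ba',\ h'\in\B_H}v^{-1}\Z[v^{-1}]\,b(\ba',h',p).
\]
The same formula holds with $L$ and $b$ interchanged.
\end{Proposition}

\begin{proof}
Call a sequence $(b_k)_{k\in\Z}$ in $\B$ a \emph{chain} if, for every $k$,
$\sigma_{i_k}$ takes the left $i_k$-head of $b_k$ to the right $i_k$-head of
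$b_{k-1}$. For each $p$, every element of $\B$ is the term $b_p$ of exactly
one chain. Given a chain, let $a_k$ be the exponent of these two heads, and
expand
\[
 b_k=\sum_{\ba'}L(\ba',x_k(\ba'),k),\qquad x_k(\ba')\in H\cap\La .
\]
By \eqref{eq:shift}, the two decompositions \eqref{eq:string} for $i=i_k$
group the terms of $b_k$ and of $b_{k-1}$ according to $a'_k$. With
Lemma~\ref{lem:head} and Proposition~\ref{prop:dec}, this gives
\begin{itemize}
\item[(a)] $x_k(\ba')=x_{k-1}(\ba')=0$ if $a'_k<a_k$;
\item[(b)] $x_k(\ba')=x_{k-1}(\ba')$ if $a'_k=a_k$;
\item[(c)] $x_k(\ba'),\,x_{k-1}(\ba')\in v^{-1}\La$ if $a'_k>a_k$.
\end{itemize}
Thus the class of $x_k(\ba')$ modulo $v^{-1}\La$ is independent of $k$, and
it vanishes unless $\ba'$ equals $\ba=(a_k)$. As $b_k\notin v^{-1}\La$, the
sequence $\ba$ has finite support. By (b), $h=x_k(\ba)$ is independent of
$k$. We call $(\ba,h)$ the \emph{label} of the chain. For each $k$,
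$L(\ba,h,k)$ is the only term of $b_k$ outside $v^{-1}\La$. In particular,
the label determines the chain.

Suppose that $x_p(\ba')\ne0$. If $k$ is the largest index $\le p$ with
$a'_k\ne a_k$, then $x_k(\ba')\ne0$ by (b), so $a'_k>a_k$ by (a). If $k$ is
the least index $>p$ with $a'_k\ne a_k$, then $x_{k-1}(\ba')\ne0$, and again
$a'_k>a_k$. Hence
\begin{equation}\label{eq:lead}
 b_p\in L(\ba,h,p)+\sum_{\ba\prec_p\ba'}L(\ba',H,p).
\end{equation}
In particular $\pi(b_0)$ equals $h$ if $\ba=0$, and equals $0$ otherwise.

Changing the exponent of a left head produces another left head. Applied to
$b_k$, this shows that changing the entry $a_k$ of a label produces another
label. So the set of labels is $\N^{(\Z)}\times\B_H$, and we put
$b(\ba,h,p)=b_p$.

In each weight, the matrix expressing the $L(\ba,h,p)$ in terms of $\B$ is
congruent to the identity modulo $v^{-1}\Z[v^{-1}]$. Hence the $L(\ba,h,p)$
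form an almost orthonormal basis of $\Up$, and $\B_H$ is such a basis of $H$.
The inverse matrix is unitriangular by \eqref{eq:lead}. Both formulas follow.
\end{proof}

To prove Theorem~\ref{thm:main}, it now suffices to show that
$\bc_0\mapsto S_{\bc_0}$ is a bijection onto $\B_H$.

\section{Structure of the imaginary part}

From now on $p=0$, and we write $L(\ba,x,0)=E_{\ba_+}xE_{\ba_-}$, where
$\ba_+=(a_k)_{k\le0}$ and $\ba_-=(a_k)_{k>0}$. The $\beta_k$ exhaust the
positive real roots. So Proposition~\ref{prop:dec} and the classical PBW
theorem show that $H$ has character
\begin{equation}\label{eq:char}
 \prod_{i\in I_0}\prod_{s\ge1}\bigl(1-e^{sd_i\delta}\bigr)^{-1}.
\end{equation}
Let $H_+$ be the augmentation ideal of $H$, and put
\[
 N=\bigoplus_{\ba_-}HE_{\ba_-},\qquad
 R=N^\perp=\bigoplus_{\ba:\ \ba_+\ne0}E_{\ba_+}HE_{\ba_-}.
\]
A weight of $N$ is a sum of roots in $\aR_<$ and of an element of $\N\delta$.
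It has height $\le0$, and the part of $N$ of height $0$ is $H$. Note that
$\pi(R)=0$.

\subsection{The bialgebra $H$}

\begin{Lemma}\label{lem:R}
\textup{(i)} $R=\sum_{\hgt\mu>0}\Up_\mu\Up$, and
$r(N)\subset N\otimes\Up$.

\textup{(ii)} If $x$ has weight in $\N\delta$, then $xR\subset R$ and
$\pi(xy)=\pi(x)\pi(y)$ for all $y\in\Up$.

\textup{(iii)} For $\beta\in\aR_<$ we have
$r(E_\beta)\in1\otimes E_\beta+\sum_{\hgt\mu<0}N_\mu\otimes\Up$.
\end{Lemma}

\begin{proof}
(i) The right ideal $J=\sum_jF_j\U$ of $\U$ meets $\Up$ in $0$, by the
triangular decomposition. For $l<k\le0$, (B3) gives $\Theta_l(N)\subset\Up$
and $\Theta_l(E_{\beta_k})=T_{i_{l+1}}\cdots T_{i_k}(E_{i_k})\in J$. Hence
\[
 R=\{x\in\Up\mid\Theta_l(x)\in J\text{ for all }l\ll0\},
\]
which is a right ideal of $\Up$. It contains $\Up_\mu$ when $\hgt\mu>0$,
because then $N_\mu=0$. The opposite inclusion is clear. The statement about
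$r(N)$ is dual to $R\Up\subset R$.

(ii) The first assertion follows from (i). For the second, we may assume that
$y$ too has weight in $\N\delta$. Then $x-\pi(x)$ and $y-\pi(y)$ lie in $R$,
and hence so does $xy-\pi(x)\pi(y)$.

(iii) We have $H_+\Up\subset H_+N+R$, which is orthogonal to $E_\beta$ by
\eqref{eq:inner}. So $r(E_\beta)\in N\otimes\Up$ has no component in
$H_+\otimes\Up$.
\end{proof}

Let $\Delta=(\pi\otimes\pi)\circ r\colon H\to H\otimes H$. This map is
adjoint to the product of $H$. The product of $H\otimes H$ is the untwisted
one, since $(\delta,\delta)=0$.

\begin{Proposition}\label{prop:Hopf}
$\Delta$ is an algebra homomorphism, and $H$ is a commutative polynomial ring
with free generators $\psi_{i,s}$ \textup($i\in I_0$, $s\ge1$\textup).
Moreover,
\begin{equation}\label{eq:K0}
 \pi(\Up E_i)=\sum_{s\ge1}H\psi_{i,s}\qquad(i\in I_0).
\end{equation}
\end{Proposition}

\begin{proof}
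For $x,y\in H$, the left factors of $r(x)$ and $r(y)$ lie in $N$. So a term
of $r(x)r(y)$ survives $\pi\otimes\pi$ only if its four factors all have
weights in $\N\delta$. By Lemma~\ref{lem:R}(ii),
$\Delta(xy)=\Delta(x)\Delta(y)$.

The primitive elements of $H$ form the orthogonal complement of $H_+^2$ in
$H_+$, so they generate $H$. The commutator of two of them is primitive and
lies in $H_+^2$, so it is zero. Thus $H$ is commutative.

By Lemma~\ref{lem:R}(iii), the terms of $r(X_{i,s}E_i)$ and $r(E_iX_{i,s})$
with left factor of positive height are $q_i^{-2}E_i\otimes X_{i,s}$ and
$E_i\otimes X_{i,s}$ respectively. They cancel in $r(\psi_{i,s})$. Hence
$\psi_{i,s}$ is orthogonal to $R$, so it lies in $H$ and equals
$\pi(X_{i,s}E_i)$. Since
\begin{equation}\label{eq:depth1}
 \Up_{k\delta-\alpha_i}\subset R\oplus\bigoplus_sHX_{i,s},
\end{equation}
we obtain \eqref{eq:K0}. Also $\pi(\Up E_0)=0$, because
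$\hgt(k\delta-\alpha_0)>0$. Therefore
$H_+=\sum_{j\in I}\pi(\Up E_j)=\sum_{i,s}H\psi_{i,s}$, and the $\psi_{i,s}$
generate $H$. They are algebraically independent by \eqref{eq:char}.
\end{proof}

\subsection{Subalgebras of rank two}

Fix $i\in I_0$ for the rest of this section. Write $m=m_i$,
$\gamma=\gamma_i$, $X_s=X_{i,s}$, and let $A$ be the subalgebra generated by
\[
 e_0=E_\gamma,\qquad e_1=E_i .
\]
Let $\hgt'\nu$ be the sum of the coefficients of the $\alpha_j$, $j\ne i$, in
$\cl\nu$. A weight $\mu$ of $N$ has $\hgt'\mu\le0$. If equality holds, then
$\mu$ is a sum of roots \eqref{eq:roots} and of an element of $\N\delta$. If
in addition $\hgt\mu<0$, then $\mu-\gamma\in\sum_j\N\alpha_j$. Hence
Lemma~\ref{lem:R}(iii) gives
\[
 r(e_0)\in e_0\otimes1+1\otimes e_0+\sum_{\hgt'\mu<0}\Up_\mu\otimes\Up .
\]
For $x\in A$ let $r_A(x)$ be the part of $r(x)$ whose left factors have
$\hgt'=0$; all other left factors have $\hgt'<0$. Then $r_A$ is a
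homomorphism $A\to A\otimes A$ with $r_A(e_j)=e_j\otimes1+1\otimes e_j$, and
\begin{equation}\label{eq:rA}
 (x,yz)=(r_A(x),y\otimes z)\qquad
 (x\in A,\ y\in\Up_\mu,\ \hgt'\mu\ge0,\ z\in\Up).
\end{equation}

\begin{Lemma}\label{lem:z}
For each $s\ge0$ there is $z_s\in A\cap H$ which pairs to $1$ with
$(e_0e_1^{(m)})^s$ and to $0$ with every word in $e_0,e_1$ other than
$w_s=(e_0e_1^m)^s$. It satisfies $r_i^{m+1}(z_s)=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:inner} and \eqref{eq:rA}, the form on $A$ obeys the rules of
\S2.2 for the Cartan datum with simple roots $\gamma,\alpha_i$. It is
nondegenerate, so $A$ is defined by the two Serre relations of this datum.
The words in one relation have one letter $e_0$ and $2m+1$ letters $e_1$.
Those in the other have $1+2/m$ letters $e_0$ and one letter $e_1$. No
segment of $w_s$ has either composition. So the coefficient of $w_s$ is a
well-defined linear form on $A$, and a suitable multiple of it is represented
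by an element $z_s\in A$ with the required pairings.

No initial segment of $w_s$ has positive height. By \eqref{eq:rA} and
nondegeneracy on $A$, no left factor of $r_A(z_s)$ has positive height. Now
\eqref{eq:rA} with $y=E_{\ba_+}$ shows that $z_s$ is orthogonal to $R$, so
$z_s\in H$. Finally $r_i(A)\subset A$, as $r_i(e_0)=0$. Since $w_s$ does not
end in $e_1^{m+1}$, the element $r_i^{m+1}(z_s)$ is orthogonal to $A$, hence
zero.
\end{proof}

\begin{Lemma}\label{lem:step}
For $h\in\B_H$ and $k,l\ge0$ we have
\[
 h\,e_0^{(k)}e_1^{(l)}\in(\B\cup\{0\})+R+\Up E_i^{l+1}.
\]
If $h=1$, the last summand can be omitted.
\end{Lemma}

\begin{proof}
Write $\gamma=\beta_t$. If $\beta_u$ is one of the roots \eqref{eq:roots},
then $u\ge t$. Indeed, the positive roots made negative by
$s_{i_u}\cdots s_{i_1}$ are $\beta_1,\dots,\beta_u$. They include
$\beta_u\in\N\gamma+\N\alpha_i$ but not $\alpha_i$, so they include $\gamma$.

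Write $he_0^{(k)}=L(\ba,h,0)$, and expand $b=b(\ba,h,0)$ by
Proposition~\ref{prop:tri}. Suppose that a term with $\ba\prec_0\ba'$ and
$\ba'_+=0$ occurs. Then $\sum_ua'_u\cl\beta_u=k\cl\gamma$, so $\ba'$ involves
only roots \eqref{eq:roots}. Thus $a'_u=0$ for $u<t$, and the order forces
$a'_t\ge k$. The same equation now gives $\ba'=\ba$, a contradiction. Hence
$he_0^{(k)}\in b+R$. Multiplying on the right by $E_i^{(l)}$ and using (B2),
we get the first assertion.

If $h=1$, only $\Up_{k\gamma-\alpha_i}E_i^{l+1}$ contributes to the last
summand. This space lies in $R$, because a weight of $N$ with $\hgt'=0$ is a
nonnegative linear combination of $\gamma$ and $\alpha_i$.
\end{proof}

\subsection{The integral imaginary root vectors}

\begin{Proposition}\label{prop:P}
For all $k\ge0$,
\[
 P_{i,k}=\pi\bigl(e_0^{(k)}e_1^{(mk)}\bigr)\in\B_H,\qquad
 \Delta(P_{i,k})=\sum_{a=0}^kP_{i,a}\otimes P_{i,k-a}.
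\]
\end{Proposition}

\begin{proof}
Put $P'_k=\pi(e_0^{(k)}e_1^{(mk)})$. We have
$(\gamma,\gamma)=m^2(\alpha_i,\alpha_i)$ and
$(\gamma,\alpha_i)=-m(\alpha_i,\alpha_i)$. So by \eqref{eq:binom}, applied in
$A$, the term $e_0^{(a)}e_1^{(ma)}\otimes e_0^{(k-a)}e_1^{(l-ma)}$ of
$r_A(e_0^{(k)}e_1^{(l)})$ carries $q_i$ to the power
\[
 m^2a(k-a)+ma(l-ma)-2m^2a(k-a)=ma(l-mk).
\]
These are the only terms whose left factor has weight in $\N\delta$. For
$h\in H$ and $z\in\Up$, \eqref{eq:rA} therefore gives
\begin{equation}\label{eq:key}
 \bigl(e_0^{(k)}e_1^{(l)},hz\bigr)=\sum_{0\le a\le\min(k,\,l/m)}
 q_i^{ma(l-mk)}\,(P'_a,h)\,\bigl(e_0^{(k-a)}e_1^{(l-ma)},z\bigr).
\end{equation}

Taking $l=mk$ and $z\in H$, we get
$\Delta(P'_k)=\sum_aP'_a\otimes P'_{k-a}$. Hence
$(P'_k,z_1^k)=(P'_1,z_1)^k=1$. So $P'_k\ne0$, and $P'_k\in\B_H$ by
Lemma~\ref{lem:step}.

It remains to show that the $P'_k$ satisfy \eqref{eq:rec}. For $k\ge1$ put
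$y_k=e_0^{(k)}e_1^{(mk-1)}$ and $\kappa_k=(y_k,X_k)/(X_k,X_k)$. Take $l=mk-1$
and $z=X_s$ in \eqref{eq:key}. In view of \eqref{eq:inner} and
\eqref{eq:depth1}, the result says that
\begin{equation}\label{eq:y}
 y_k\equiv\sum_{s=1}^k\kappa_s\,q_i^{m(s-k)}P'_{k-s}X_s\pmod R .
\end{equation}
We show that $\kappa_k=1$ by induction on $k$. Since
$\pi(y_kE_i)=[mk]_iP'_k\ne0$, we have $y_k\notin R$. By
Lemma~\ref{lem:step}, $y_k$ is congruent modulo $R$ to some $b(\ba,h,0)$. By
Proposition~\ref{prop:tri} we must have $\ba_+=0$, so one of the basis
vectors $P'_{k-s}X_s$ has coefficient $1$ in \eqref{eq:y}. For $s<k$ the
coefficient is $q_i^{m(s-k)}\ne1$ by induction. Thus $\kappa_k=1$.

Multiplying \eqref{eq:y} on the right by $E_i$ and applying $\pi$ now gives
\eqref{eq:rec}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

By \eqref{eq:rec} and Proposition~\ref{prop:Hopf}, the $P_{i,k}$ with
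$k\ge1$ are free generators of $H$. Let $\Lambda$ be the ring of symmetric
functions over $\Z$. We identify $\Z[P_{i,k}]$ with $\Lambda^{\otimes n}$,
taking $P_{i,k}$ to the $k$-th elementary symmetric function in the $i$-th
factor. By Proposition~\ref{prop:P} this respects the coproducts. By the dual
Jacobi--Trudi formula \cite[I.3]{Mac}, $S_{i,\rho}$ becomes the Schur
function $s_\rho$ in the $i$-th factor. In particular, the $S_{\bc_0}$ form a
basis of $H$.

\begin{Lemma}\label{lem:pm}
$S_{\bc_0}\in\B_H\cup(-\B_H)$.
\end{Lemma}

\begin{proof}
The product of $H$ is adjoint to the homomorphism $\Delta$. Using this
repeatedly, we can write the inner product of two monomials in the $P_{i,k}$
as an integer polynomial in the $(P_{i,k},P_{j,l})$, $k,l\ge1$. The product
and coproduct of $\Lambda^{\otimes n}$ are also adjoint for the Hall scalar
product \cite[I.5, Example 25]{Mac}. So the same polynomial, evaluated at
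$\delta_{ij}\delta_{kl}$, computes the Hall scalar product of the two
monomials. The $P_{i,k}$ are distinct elements of the almost orthonormal
basis $\B_H$. Hence the two forms agree on $\Lambda^{\otimes n}$ modulo
$v^{-1}\Z[[v^{-1}]]$, and
$(S_{\bc_0},S_{\bc_0})\in1+v^{-1}\Z[[v^{-1}]]$.

By Lemma~\ref{lem:R}(ii), $S_{\bc_0}$ is the image under $\pi$ of an integer
combination of products of elements of $\B$. So
$S_{\bc_0}=\sum_{h\in\B_H}c_hh$ with bar-invariant $c_h\in\mathcal A$. By
\eqref{eq:norm} the $c_h$ have degree $\le0$. They are therefore integers,
and $\sum c_h^2=1$.
\end{proof}

To find the sign, fix $i\in I_0$, keep the notation of \S4.2, and put
\[
 K_k=\pi\bigl(\Up E_i^{mk+1}\bigr)\qquad(k\ge0).
\]
This is an ideal of $H$ by Lemma~\ref{lem:R}(ii). It is spanned by a subset
of $\B_H$ by (B2).

\begin{Lemma}\label{lem:K}
$S_{\bc_0}\in K_k$ if and only if $\rho^{(i)}$ has more than $k$ rows.
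\end{Lemma}

\begin{proof}
Write $\rho=\rho^{(i)}$ and $S_{\bc_0}=S_{i,\rho}S'$, and let $\ell$ be the
number of rows of $\rho$. By Proposition~\ref{prop:P}, $P_{i,l}\in K_k$ for
$l>k$. If $\ell>k$, the first row of the determinant $S_{i,\rho}$ lies in
$K_k$, and so does $S_{\bc_0}$.

Suppose that $\ell\le k$. By \eqref{eq:K0} and \eqref{eq:rec}, $K_0$ is
generated by the $P_{i,l}$ with $l\ge1$, so $S'\notin K_0$. Choose $y\in H$
of the same weight as $S'$, orthogonal to $K_0$, with $(S',y)\ne0$. Then $y$
is orthogonal to $\Up E_i$, that is, $r_i(y)=0$. Put
$z=z_{\rho_1}\cdots z_{\rho_\ell}$. Lemma~\ref{lem:z} and the Leibniz rule
give $r_i^{mk+1}(zy)=0$. Thus $zy\in H$ is orthogonal to $K_k$, and it is
enough to show that $(S_{\bc_0},zy)\ne0$.

A monomial in the $P_{i,l}$ is the projection of the corresponding product of
the $e_0^{(l)}e_1^{(ml)}$. By Lemma~\ref{lem:z}, it pairs with $z_s$ to $1$
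if it is $P_{i,1}^s$, and to $0$ otherwise. So for a symmetric function $f$
in the $i$-th factor, $(f,z_s)$ is the coefficient of $x_1^s$ in
$f(x_1,0,0,\dots)$. Applying the iterated coproduct, we see that $(f,z)$ is
the coefficient of the monomial $x_1^{\rho_1}\cdots x_\ell^{\rho_\ell}$ in
$f$. In particular $(S_{i,\rho},z)=1$. Since
$\Delta(S_{i,\rho})\in S_{i,\rho}\otimes1+H\otimes K_0$ and $\wt y=\wt S'$,
we conclude that
\[
 (S_{\bc_0},zy)=\bigl(\Delta(S_{i,\rho})\Delta(S'),z\otimes y\bigr)
 =(S_{i,\rho},z)(S',y)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $S_{\bc_0}\in\B_H$ by induction on the number of boxes, starting
from $1\in\B_H$. Choose $i$ such that $\rho^{(i)}$ has $k>0$ rows, and remove
its first column to obtain $\bc'_0$. By the Pieri rule \cite[I.5]{Mac},
$S_{\bc'_0}P_{i,k}$ is the sum of $S_{\bc_0}$ and of terms whose $i$-th
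partition has more than $k$ rows. Hence, by Lemma~\ref{lem:K} and
Proposition~\ref{prop:P},
\[
 S_{\bc_0}\equiv S_{\bc'_0}P_{i,k}
 =\pi\bigl(S_{\bc'_0}\,e_0^{(k)}e_1^{(mk)}\bigr)\pmod{K_k}.
\]
By induction $S_{\bc'_0}\in\B_H$, so Lemma~\ref{lem:step} gives
$S_{\bc_0}\in(\B_H\cup\{0\})+K_k$. On the other hand, $S_{\bc_0}=\pm h$ with
$h\in\B_H\setminus K_k$, by Lemmas~\ref{lem:pm} and~\ref{lem:K}. Since
$\B_H\setminus K_k$ maps to a basis of $H/K_k$, the sign is $+$.

Both $\{S_{\bc_0}\}$ and $\B_H$ are bases of $H$, so they coincide. Part (ii)
is now Proposition~\ref{prop:tri}, and (i) follows from (ii) and (B1).
\end{proof}

\end{document}
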